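\documentclass[aps,pra,reprint,amsmath,amssymb,10pt]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Universality of rotating strongly interacting Fermi gases at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the thermodynamics of a Fermi gas with zero-range interactions, in a harmonic trap of frequency $\omega$ rotating at frequency $\Omega$, is universal with respect to rotation. No virial or gradient expansion is used. For every temperature, scattering length and spin polarization, the grand potential multiplied by $1-\Omega^2/\omega^2$ is fixed by the equation of state of the uniform gas at rest, with an error bound that is uniform up to the centrifugal limit. At unitarity the energy and entropy per particle are therefore universal whenever $N(1-\Omega^2/\omega^2)$ is large, down to zero temperature. We also prove that at fixed temperature and chemical potentials the grand potential diverges as a simple pole at $\Omega=\omega$, and we identify the residue.
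\end{abstract}

\maketitle

Near a Feshbach resonance the details of the forces between fermionic atoms become irrelevant \cite{Chin}, and the equation of state is a universal function \cite{Ho} that has been measured precisely \cite{Nascimbene,Ku}. The same gases can be rotated, which is how their superfluidity was established \cite{Zwierlein}. From the two- and three-body spectra, Mulkerin \emph{et al.} \cite{Mulkerin2,Mulkerin3} found that rotation leaves the resonant equation of state unchanged through third order in the fugacity, once the Fermi energy is rescaled. Berger \emph{et al.} \cite{Berger} obtained all virial coefficients of the rotating ideal gas and approximated the interaction effects to third order. Recently Lee \cite{Lee} argued that the grand potential of a scale-invariant gas has a simple pole at $\Omega=\omega$. The residue is universal in the hydrodynamic regime and depends on $\hbar\omega/k_{\text{B}}T$ outside it, a property called semi-universality. The first statement assumes hydrodynamics and the second rests on a formal gradient expansion. On the rigorous side, Goto \cite{Goto} has proved that the zero-range gas is stable and has a ground-state energy density, in the absence of a trap or rotation.

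In this work we derive both universality and semi-universality from the many-body Hamiltonian. The results, Eqs.~\eqref{eq:main} and \eqref{eq:pole} below, are bounds with absolute constants. They hold for all rotations $|\Omega|<\omega$, all scattering lengths and polarizations, and all temperatures, including the degenerate regime that a virial expansion cannot reach.

The main obstacle is the division of the cloud into nearly uniform cells. The usual localization assigns each atom to a cell independently. It therefore sometimes separates two atoms that are in contact, and for a zero-range interaction this costs infinite energy. We instead use walls that depend on the configuration and pass between the atoms. Their cost is controlled by a many-body Hardy inequality, which we obtain by extending Goto's method.

We set $\hbar$, $k_{\text{B}}$ and the atomic mass to one and write $\xi=\Omega/\omega$. In the rotating frame the one-body Hamiltonian is $h_A+V$, where
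\begin{gather}
h_A=\tfrac12(-i\nabla-\mathbf{A})^2,\qquad \mathbf{A}=\Omega\,\hat{\mathbf{z}}\times\mathbf{r},\nonumber\\
V=\tfrac12\omega^2\left[(1-\xi^2)(x^2+y^2)+z^2\right].
\end{gather}
Let $p$ label the pairs of opposite spin, with separations $r_p$. For $N=N_\uparrow+N_\downarrow$ atoms in an open region $\Lambda$, the trial space $\mathcal{C}$ consists of the properly antisymmetrized functions $\Psi=u+\sum_p w_p/r_p$. Here $u$ and $w_p$ are smooth, and their supports are compact subsets of $\Lambda^N$ containing no configuration at which two or more interparticle distances vanish. The value of $w_p$ at $r_p=0$ is the contact amplitude $\zeta_p$, and $\|\zeta\|^2=\sum_p\|\zeta_p\|^2$. For scattering length $a$ the kinetic and interaction energy is
\begin{multline}
\Q_a(\Psi)=\lim_{\delta\to0}\bigg[\frac12\sum_i\int_{\text{all }r_p>\delta}|(\nabla_i-i\mathbf{A}_i)\Psi|^2\\
-\Big(\frac1\delta+\frac1a\Big)\sum_p\int_{r_p=\delta}|\Psi|^2\bigg].
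\label{eq:form}
\end{multline}
The last integral runs over the sphere $r_p=\delta$, the center of mass of the pair and the remaining atoms. The natural boundary condition of this form is the Bethe-Peierls condition $\partial(r_p\Psi)/\partial r_p=-r_p\Psi/a$, and its closure defines the Hamiltonian (see Refs.~\cite{Correggi,Goto} for the momentum-space version).

Three properties can be read off Eq.~\eqref{eq:form}. First, $\Q_a=\Q_\infty-4\pi\|\zeta\|^2/a$. Second, a constant added to $\mathbf{A}$ is removed by a gauge transformation. Third, real smooth functions of the configuration with $\sum_nF_n^2=1$ obey the localization formula
\begin{equation}
\sum_n\Q_a(F_n\Psi)=\Q_a(\Psi)+\frac12\sum_n\|\Psi\nabla F_n\|^2 .
\label{eq:IMS}
\end{equation}

It suffices to prove lower bounds on the subspace $\mathcal{C}_0$ of functions that equal $\zeta_p/r_p$ near each contact. To see this, take a radial cutoff $\eta$ of small support, equal to one near the origin, and write $\Psi=v+\sum_p\zeta_p\eta(r_p)/r_p$. The remainder $v$ lies in the Sobolev space $H^1$, and Green's formula shows that $\Q_a$ is continuous in $v\in H^1$. The contact sets have codimension three, so $v$ can be approximated by smooth functions vanishing near them. On $\mathcal{C}_0$, $\Q_\infty$ is the expectation of the free differential operator taken away from the contacts. That operator is symmetric, and Eq.~\eqref{eq:stab} below shows that it is nonnegative and that $\|\zeta\|^2$ has arbitrarily small relative bound. Hence $\Q_a$ is closable.

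Throughout, $a_+^{-1}=\max(a^{-1},0)$ and $\E$ is any energy with
\begin{equation}
\E\ge\max\{T,\mu_\uparrow,\mu_\downarrow,\omega,a_+^{-2}\},\qquad d_0=\E^{-1/2}.
\label{eq:scale}
\end{equation}
The letters $c$ and $C$ denote positive absolute constants that may change from line to line. The estimates up to Eq.~\eqref{eq:super} hold for every real $\Omega$ in $\mathbf{A}$ and any continuous potential $V\ge0$.

We begin with lower bounds on the energy. Suppose that a one-body operator $D$ with bounded positive inverse satisfies $g|v(\x)|^2\le\langle v,Dv\rangle$ for all $v$ and $\x$, with $g>0$. Then every fermionic state obeys
\begin{equation}
g\sum_p\big\|\Psi|_{r_p=0}\big\|^2\le\frac12\sum_i\langle\Psi,D_i\Psi\rangle .
\label{eq:RP}
\end{equation}
The proof is that of Propositions 2.1 and 2.2 of Ref.~\cite{Goto}, which use Lieb's spin-reflection positivity \cite{Lieb}. We repeat it because our $D$ is complex and position dependent.

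Both sides of Eq.~\eqref{eq:RP} are continuous in the norm given by the right side, so we may restrict to finitely many orbitals. In their span define $e_\x$ by $\langle e_\x,v\rangle=v(\x)$, and let $G$ be the inverse of the restricted $D$. Then $\int\dd\x\,|e_\x\rangle\langle e_\x|=1$ and $g\langle e_\x,Ge_\x\rangle\le1$. On the Fock space of one spin component let $c_\x=c(e_\x)$ and $n_\x=c_\x^\dagger c_\x$, and let $\hat D$ be the second quantization of $D$. Regard $\Psi$ as a matrix $W$ between the two Fock spaces. Its singular value decomposition and the Cauchy-Schwarz inequality give
\[
\Tr(W^\dagger n_\x Wn_\x^{T})\le\tfrac12\sum_\sigma\Tr(X_\sigma n_\x X_\sigma n_\x),
\]
where $X_\sigma^2$ is the reduced density matrix of spin $\sigma$. It is thus enough to show that
\[
\mathcal{L}(X)=\tfrac12(\hat DX+X\hat D)-g\int\dd\x\,n_\x Xn_\x
\]
is a nonnegative map for the trace inner product. The same Cauchy-Schwarz step shows that its lowest eigenvalue $E_0$ has an eigenmatrix $X_0\ge0$. Let $\mathcal{G}=\bigoplus_n\bigwedge^nG$, which is positive definite. From $c(v)\mathcal{G}=\mathcal{G}c(Gv)$ we obtain
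\begin{gather*}
\hat D\mathcal{G}=\mathcal{G}\hat D=\int\dd\x\,c_\x^\dagger\mathcal{G}c_\x,\\
c_\x\mathcal{G}c_\x^\dagger=\langle e_\x,Ge_\x\rangle\mathcal{G}-c^\dagger(Ge_\x)\,\mathcal{G}\,c(Ge_\x)\le\mathcal{G}/g .
\end{gather*}
Hence $\mathcal{L}(\mathcal{G})\ge0$ and $E_0\Tr(X_0\mathcal{G})=\Tr[X_0\mathcal{L}(\mathcal{G})]\ge0$, which proves Eq.~\eqref{eq:RP}.

To pass to zero range, let $h=-\nabla^2/2$, $H_0=\sum_ih_i$ and $f_\x=e^{-th}\delta_\x$. Note that $\langle f_\x,(2h)^{-1}f_\x\rangle=1/(4\pi\sqrt{\pi t})$. Let $B$ be a one-body operator, bounded below, such that $D=2(h_A-B)$ lies between two positive multiples of $h_A+1$. We claim that the condition
\begin{equation}
\limsup_{t\to0}\,\sup_\x\left[\langle f_\x,D^{-1}f_\x\rangle-\frac{1}{4\pi\sqrt{\pi t}}\right]<-\frac1{4\pi a}
\label{eq:cond}
\end{equation}
implies
\begin{equation}
\Q_a\ge\sum_iB_i .
\label{eq:onebody}
\end{equation}
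For small $t$, Eq.~\eqref{eq:cond} allows us to apply Eq.~\eqref{eq:RP} to the operator $e^{th}De^{th}$ and the state $e^{-tH_0}\Psi$, with $4\pi/g=1/\sqrt{\pi t}-1/a$. Writing $\Psi_i=e^{-t(H_0-h_i)}\Psi$, this gives
\begin{equation}
g\sum_p\big\|(e^{-tH_0}\Psi)|_{r_p=0}\big\|^2\le\sum_i\langle\Psi_i,(h_A-B)_i\Psi_i\rangle .
\label{eq:reg}
\end{equation}
For $\Psi\in\mathcal{C}_0$ we have $(e^{-tH_0}\Psi)|_{r_p=0}=[\zeta_p+O(t)]/\sqrt{\pi t}$. The left side is therefore $4\pi\|\zeta\|^2(1/\sqrt{\pi t}+1/a)+o(1)$. Since $\Psi_i\to\Psi$ and $B$ is bounded below, $\liminf\langle\Psi_i,B_i\Psi_i\rangle\ge\langle\Psi,B_i\Psi\rangle$. The claim then follows from
\begin{equation}
\sum_i\langle\Psi_i,h_{A,i}\Psi_i\rangle=\Q_\infty(\Psi)+\frac{4\pi\|\zeta\|^2}{\sqrt{\pi t}}+o(1).
\label{eq:kin}
\end{equation}

We verify Eq.~\eqref{eq:kin} in momentum space. The transform of $\zeta_p\eta(r_p)/r_p$ is a rapidly decreasing function of $\mathbf{q}$, the total momentum of the pair together with the spectator momenta, times a radial function of the relative momentum $\mathbf{k}$ that is $O(k^{-2})$. Products of two different terms of $\Psi$ decrease rapidly in all momenta, so only the diagonal singular terms need attention. For $\mathbf{A}=0$ the left side of Eq.~\eqref{eq:kin} is the expectation of the symbol $\sum_ih_ie^{-2t(H_0-h_i)}$. This symbol and $H_0e^{-tH_0}$ agree at $\mathbf{q}=0$ and are even in $\mathbf{q}$. Their second $\mathbf{q}$ derivatives are bounded by a polynomial in $\mathbf{q}$, uniformly in $\mathbf{k}$ and $t\le1$. Their difference therefore drops out by dominated convergence. As a distribution, $H_0\Psi$ is its value away from the contacts plus $4\pi\sum_p\zeta_p\delta(\mathbf{r}_p)$, so $\langle H_0\Psi,e^{-tH_0}\Psi\rangle$ equals the right side of Eq.~\eqref{eq:kin}.

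For $\mathbf{A}\ne0$ the $\mathbf{A}^2$ term converges trivially. In the angular momentum term the only part that grows with $k$ is $\mathbf{k}\times\nabla$, the gradient acting on the total momentum of the pair. It has opposite signs for the two partners $i$ and $j$, and $k|e^{-2th_i}-e^{-2th_j}|$ is again uniformly bounded by a polynomial in $\mathbf{q}$. Dominated convergence gives $-\Omega\langle L_z\rangle$ and completes the proof of Eq.~\eqref{eq:onebody}.

We apply Eq.~\eqref{eq:onebody} three times. Each time we use the diamagnetic inequality, which bounds the modulus of the kernel of $e^{-sh_A}$ by the kernel of $e^{-sh}$ \cite{Simon}. For $B=-\lambda$ with $\lambda>0$, the left side of Eq.~\eqref{eq:cond} is at most $-\sqrt{2\lambda}/4\pi$. Together with $2\Q_a=\Q_\infty+\Q_{a/2}$ this yields
\begin{equation}
\Q_a\ge-\frac{N}{2a_+^2},\qquad K\equiv\Q_a+2\E N\ge\tfrac12\Q_\infty+\E N\ge\E N .
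\label{eq:stab}
\end{equation}

For the second application take $a=\infty$ and
\[
D_\lambda^{-1}=\frac12\int_0^\infty\dd s\,e^{-\lambda s}\left[1+\tfrac12(\lambda s)^{3/4}\right]e^{-sh_A}.
\]
Its kernel is bounded in modulus by that of $(2h)^{-1}+R_\lambda$, where $R_\lambda(\x-\x')$ is bounded and continuous and
\[
R_\lambda(0)=\frac{\sqrt\lambda}{2(2\pi)^{3/2}}\left[\tfrac12\Gamma(\tfrac14)-2\sqrt\pi\right]<0 .
\]
Thus Eq.~\eqref{eq:cond} holds. Evaluating the integral gives $2(h_A+\lambda)/D_\lambda=1+\tfrac12\Gamma(\tfrac74)[\lambda/(h_A+\lambda)]^{3/4}$, so that
\begin{equation}
B_\lambda\equiv h_A-\tfrac12D_\lambda\ge c\lambda^{3/4}(h_A+\lambda)^{1/4}-\lambda .
\label{eq:B}
\end{equation}
With $\lambda=\E$ we find
\begin{equation}
K\ge c\,\E^{3/4}\sum_ih_{A,i}^{1/4}.
\label{eq:growth}
\end{equation}

The third application is a local version of the second, of Lieb-Thirring type \cite{LT}. Let $d(\x)\le d_0$ have a positive infimum and satisfy $|\nabla d|\le1$. For a normalized state of density $\rho$ we claim that
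\begin{equation}
\Q_\infty\ge\int\frac{\rho}{d^2}-C\int_{d<d_0}\frac1{d^5}-C\E N .
\label{eq:LT}
\end{equation}
Choose a smooth $\chi\ge0$ supported in the ball of radius $1/2$, with $\int\chi^2=1$, and put $\chi_\y(\x)=d(\x)^{-3/2}\chi[(\x-\y)/d(\x)]$. Then $\int\dd\y\,\chi_\y^2=1$, $\int\dd\y\,|\nabla\chi_\y|^2\le C/d^2$ and $\int\dd\x\,\chi_\y^2\le C$. On the support of $\chi_\y$ the ratio $d(\y)/d(\x)$ lies between $1/2$ and $3/2$. Let $\lambda_\y=M/d(\y)^2$, with $M$ a constant, and $D=\int\dd\y\,\chi_\y D_{\lambda_\y}\chi_\y$. By the Cauchy-Schwarz inequality,
\[
\langle f_\x,D^{-1}f_\x\rangle\le\int\dd\y\,\langle\chi_\y f_\x,D_{\lambda_\y}^{-1}\chi_\y f_\x\rangle .
\]
The $(2h)^{-1}$ part of the kernel contributes at most $1/(4\pi\sqrt{\pi t})$, because $\int\dd\y\,\chi_\y(\x')\chi_\y(\x'')\le1$. The $R_\lambda$ part tends uniformly in $\x$ to $\int\dd\y\,\chi_\y(\x)^2R_{\lambda_\y}(0)\le-c\sqrt M/d_0$. Hence Eq.~\eqref{eq:onebody} applies with
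\[
B=\int\dd\y\left(\chi_\y B_{\lambda_\y}\chi_\y-\tfrac12|\nabla\chi_\y|^2\right).
\]
Where $d(\y)=d_0$ we use $B_\lambda\ge\lambda-2\lambda$. Elsewhere we use $B_\lambda\ge\lambda-C\lambda e^{-h_A/\lambda}$, which follows from Eq.~\eqref{eq:B}. By the Pauli principle the last term, summed over the atoms, costs at most $C\lambda\Tr(\chi_\y e^{-h_A/\lambda}\chi_\y)\le C\lambda^{5/2}$. The remaining terms give at least $(4M/9-C)\int\rho/d^2$, and a large fixed $M$ proves Eq.~\eqref{eq:LT}.

We can now bound the energy of crowded configurations at all length scales at once. Tile space with closed cubes of side $d_0$, the roots, and halve them repeatedly. Such dyadic families are standard in local exclusion arguments \cite{LNP}. For a cube $q$ of side $d_q$, let $2q$ and $3q$ be its concentric enlargements. Suppose that a normalized state has $\int_{3q}\rho\ge n_0$ for each $q$ in a finite family $\mathcal{T}$. In Eq.~\eqref{eq:LT} take $d(\x)$ to be the minimum of $d_0$ and the numbers $d_q+\operatorname{dist}(\x,q)$, $q\in\mathcal{T}$. Then $\int_{d<d_0}d^{-5}\le C\sum_qd_q^{-2}$. Also $d\le3d_q$ on $3q$, and each point lies in a bounded number of the $3q$ of each size, so $\int\rho/d^2\ge cn_0\sum_qd_q^{-2}$. Therefore
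\begin{equation}
\Q_\infty+C\E N\ge(cn_0-C)\sum_{q\in\mathcal{T}}d_q^{-2}.
\label{eq:excl}
\end{equation}

We let the configuration select $\mathcal{T}$ at random. Choose smooth functions $0\le b_q\le1$, equal to one on $2q$ and zero outside $3q$, with $|\nabla b_q|^2\le Cb_q/d_q^2$. The smooth particle count is $\nu_q=\sum_ib_q(\mathbf{r}_i)$. For an integer $n_0\ge2$ let $\theta_q=\theta(\nu_q)$, where $\theta$ is smooth, vanishes below $n_0$, equals $\pi/2$ above $2n_0$ and has slope at most $C/n_0$. Then $|\nabla\theta_q|^2\le C/d_q^2$, with $C$ independent of $n_0$. Starting from the roots, each cube that is reached is split into eight with amplitude $\sin\theta_q$, or stops with amplitude $\cos\theta_q$. On the support of $\Psi\in\mathcal{C}$ no three atoms come arbitrarily close, so the process has bounded depth. Let $\pi_q$ be the probability that $q$ is reached, and define the functions of the configuration
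\[
Y=\sum_{q:\,\nu_q>0}\frac{\pi_q}{d_q^2},\qquad Y'=\sum_q\frac{\pi_q\sin^2\theta_q}{d_q^2}.
\]
Every cube reached is a root or a child of a split cube, so $Y\le C\E N+32Y'$.

Let $F_{\mathcal{T}}$ be the product of amplitudes for the outcome in which $\mathcal{T}$ is the family of split cubes. The squared amplitudes at each cube sum to one. Hence $\sum F_{\mathcal{T}}^2=1$, the cross terms in the gradients cancel, and
\[
\sum_{\mathcal{T}}|\nabla F_{\mathcal{T}}|^2=\sum_q\pi_q|\nabla\theta_q|^2\le CY .
\]
In the state $F_{\mathcal{T}}\Psi$ each $3q$ with $q\in\mathcal{T}$ contains at least $n_0$ atoms. We apply Eq.~\eqref{eq:excl} to these states and sum with Eq.~\eqref{eq:IMS}, obtaining
\[
(cn_0-C)\langle Y'\rangle\le\Q_\infty+C\E N+C\langle Y\rangle .
\]
The constants do not depend on $n_0$. Fixing $n_0$ large enough to absorb the last term gives the Hardy inequality
\begin{equation}
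Y\le CK ,
\label{eq:hardy}
\end{equation}
uniformly in the particle numbers and the rotation. From here on $n_0$ is an absolute constant.

The same process provides the walls. Consider the planes $x=\tau+j\ell$, with $j$ an integer, $0\le\tau<\ell$ and $\ell\ge Cd_0$. Follow only the cubes that meet a plane; those that stop cover the planes. Around each cube place $2n_0+1$ equally spaced concentric cubic surfaces, strictly between $q$ and the boundary of $2q$. Let $0\le\eta_m\le1$ be smooth and equal to one near the $m$th surface, with disjoint supports in $2q$ and $|\nabla\eta_m|\le C/d_q$. Put $u_m=\prod_i[1-\eta_m(\mathbf{r}_i)]$. A cube can stop only if $2q$ holds at most $2n_0$ atoms, and then at least one $u_m$ equals one. We refine the outcome ``stop'' into the choice of a surface $m$, with the smooth amplitude
\[
\cos\theta_q\;u_m\Big/\Big(\sum_{m'}u_{m'}^2\Big)^{1/2}.
\]
This amplitude vanishes whenever an atom is near the chosen surface. Its squared gradient is at most $C/d_q^2$, and is zero if $\nu_q=0$. Only the finitely many cubes near the atoms matter. If $F_\varpi$ denotes the amplitude of a complete outcome $\varpi$, then as before
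\[
\sum_\varpi|\nabla F_\varpi|^2\le CY_\tau ,
\]
where $Y_\tau$ is the part of $Y$ from cubes meeting a plane. A cube meets a plane for a fraction $d_q/\ell$ of the offsets $\tau$. Averaging over the offset, as in the sliding method of Ref.~\cite{CLY}, and using Eq.~\eqref{eq:hardy} gives
\begin{equation}
\frac1\ell\int_0^\ell\dd\tau\,Y_\tau\le\frac{d_0}{\ell}Y\le\frac{Cd_0}{\ell}K .
\label{eq:wall}
\end{equation}

For a given outcome let $L_j$ be the union of the half-space $x<\tau+j\ell$ and the interiors of the surfaces chosen along the $j$th plane. Its boundary lies in the chosen surfaces, and so avoids all atoms. Give an atom the label $j$ if it lies in $L_{j+1}\setminus L_j$. It then lies inside the slab
\[
\Lambda_j=\Lambda\cap\{\tau+j\ell-d_0<x<\tau+(j+1)\ell+2d_0\}.
\]
Let $\mathsf{P}_{\mathbf{j}}$ be the total probability of the labels $\mathbf{j}=(j_1,\dots,j_N)$. It is a smooth function of the configuration, and it vanishes near any contact between atoms with different labels. The Cauchy-Schwarz inequality gives
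\[
\sum_{\mathbf{j}}|\nabla\mathsf{P}_{\mathbf{j}}|^2/\mathsf{P}_{\mathbf{j}}\le4\sum_\varpi|\nabla F_\varpi|^2 .
\]
To obtain smooth amplitudes, take the vector with components $\mathsf{P}_{\mathbf{j}}/(\mathsf{P}_{\mathbf{j}}+\delta)^{1/2}$ and normalize it to a unit vector $F_{\mathbf{j}}$. On the support of any finite set of trial functions only finitely many $\mathbf{j}$ occur, so for small $\delta$ its squared length before normalization is at least $1/2$. Hence $\sum_{\mathbf{j}}|\nabla F_{\mathbf{j}}|^2\le CY_\tau$.

The collection $(F_{\mathbf{j}}\Psi)_{\mathbf{j}}$ is antisymmetric when positions and labels are exchanged together. It is therefore a state $J\Psi$ in the tensor product of the Fock spaces of the slabs, and $J$ is an isometry. The state $J\Psi$ is singular only at contacts within one slab, and in the variables of each slab it is a trial function for that slab. By Eq.~\eqref{eq:IMS}, its energy for the sum of the independent slab Hamiltonians is at most $\langle K+V\rangle_\Psi+C\langle Y_\tau\rangle_\Psi$, where $V$ now denotes the total potential energy.

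Define the partition function
\[
\Z_\Lambda(\beta)=\Tr\exp\Big[-\beta(K+V)+\sum_\sigma\alpha_\sigma N_\sigma\Big].
\]
The physical value has $\beta=1/T$ and $\alpha_\sigma=(\mu_\sigma+2\E)/T$. We shall vary $\beta$ at fixed $\alpha_\sigma$, and $\Z_\Lambda$ is then nonincreasing. By Peierls' variational principle \cite{Ruelle}, $\Z_\Lambda$ is the supremum of $\sum_n\exp\langle-\beta(K+V)+\sum_\sigma\alpha_\sigma N_\sigma\rangle_{\Psi_n}$ over finite orthonormal families in $\mathcal{C}$. For such a family we insert Eq.~\eqref{eq:wall}, move the average over $\tau$ out of the exponent by Jensen's inequality, and apply Peierls' inequality to the orthonormal states $J\Psi_n$. The result is
\begin{equation}
\ln\Z_\Lambda(\beta)\le\sup_\tau\sum_j\ln\Z_{\Lambda_j}\big[(1-Cd_0/\ell)\beta\big].
\label{eq:cut}
\end{equation}
Each slab can be cut again along another axis.

In the opposite direction, disjoint regions $\Lambda_1,\Lambda_2\subset\Lambda$ satisfy
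\begin{equation}
\Z_\Lambda(\beta)\ge\Z_{\Lambda_1}(\beta)\,\Z_{\Lambda_2}(\beta),
\label{eq:super}
\end{equation}
the thermal counterpart of the subadditivity in Ref.~\cite{Goto}. We need only check that a product $\Psi$ of trial functions is admissible, although it allows simultaneous contacts in the two regions. For interparticle distances $r$ in $\Lambda_1$ and $r'$ in $\Lambda_2$, take a smooth logarithmic cutoff that falls from one to zero as $(r^2+r'^2)^{1/2}$ goes from $\delta^2$ to $\delta$. Sum it over all such pairs of distances, and let $\Theta$ be a fixed smooth function of the sum, equal to $0$ at zero and to $\pi/2$ from one onward. The joint distribution of $r$ and $r'$ is at most a constant times $\dd r\,\dd r'$, so $\|\Psi\nabla\Theta\|^2=O(1/|\ln\delta|)$. Apply Eq.~\eqref{eq:IMS} to $\cos\Theta$ and $\sin\Theta$ in each region, and drop the nonnegative $\sin\Theta$ terms. The function $\Psi\cos\Theta\in\mathcal{C}$ tends to $\Psi$, with energy at most the sum of the two energies plus $o(1)$. Thus $\Psi$ lies in the domain of the closed form with at most that energy, and Peierls' inequality gives Eq.~\eqref{eq:super}.

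We now return to the rotating trap and compare it with two reference systems, translation invariant in $\kappa=3$ and $\kappa=2$ directions. For $\kappa=3$ the reference is the gas at rest in a cube of side $L$. We then set $U=V$ and $w=\omega$. For $\kappa=2$ it is the gas in an infinite vertical column of cross-section $L^2$, with vector potential $\omega\,\hat{\mathbf{z}}\times\mathbf{r}$ and axial trap $\omega^2z^2/2$. We then set $w=\omega(1-\xi^2)^{1/2}$ and $U=w^2(x^2+y^2)/2$, and take $\Omega\ge0$ by reflection symmetry. In both cases the omitted potential $U$ has frequencies at most $w$, and $\Omega$ differs from its reference value by at most $w$. Let $\psi_L(\beta,\alpha)=L^{-\kappa}\ln\Z$ for the reference system. By Eq.~\eqref{eq:super}, $\psi=\lim_{L\to\infty}\psi_L$ exists and equals $\sup_L\psi_L$. It is jointly convex in $\beta$ and $\alpha$, and is shown below to be finite.

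Choose
\[
\ell=w^{-1/2},\qquad\epsilon=d_0/\ell=(w/\E)^{1/2},\qquad L=\ell+3d_0 .
\]
We may assume $\epsilon$ small, since replacing $\E$ by a fixed multiple changes only the final constants. Cutting a very large reference system by Eq.~\eqref{eq:cut} gives
\begin{equation}
\psi_L(\beta,\alpha)\le\psi(\beta,\alpha)\le(1+3\epsilon)^\kappa\,\psi_L[(1-C\epsilon)\beta,\alpha].
\label{eq:finite}
\end{equation}

In a cell of side $L$, however far from the axis, a gauge transformation brings the vector potential to the form $\mathbf{A}_{\text{ref}}+\mathbf{A}_1$ with $|\mathbf{A}_1|\le Cw\ell$. For the potential $\mathbf{A}_{\text{ref}}+s\mathbf{A}_1$ the form $K$ is the polynomial $K_{\text{ref}}-s\mathcal{J}+s^2\sum_i\mathbf{A}_{1,i}^2/2$, where $\mathcal{J}$ is a current term. By Eq.~\eqref{eq:stab} it is nonnegative for every real $s$. Taking $s=\pm1/\epsilon$ gives
\[
\pm\mathcal{J}\le\epsilon K_{\text{ref}}+CNw^2\ell^2/\epsilon\le C\epsilon K_{\text{ref}},
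\]
because $w^2\ell^2/\epsilon=\epsilon\E$. Likewise $U(\x')\le(1+\epsilon)U(\x)+C\epsilon\E$ for any two points of the cell. Let $H_{\text{ref}}$ be $K_{\text{ref}}$, plus the axial trap if $\kappa=2$. For every $\x$ in the cell we conclude that
\begin{equation}
1-C\epsilon\le\frac{\langle K+V\rangle}{\langle H_{\text{ref}}+NU(\x)\rangle}\le1+C\epsilon .
\label{eq:cell}
\end{equation}

Introduce the local-density integral
\[
I(\beta)=\int\dd^\kappa x\;\psi[\beta,\alpha_\uparrow-\beta U(\x),\alpha_\downarrow-\beta U(\x)],
\]
which is nonnegative, nonincreasing and convex. For an upper bound on the partition function $\Z$ of the whole trap we apply Eq.~\eqref{eq:cut} along $\kappa$ axes. The cells overlap, but their cores of side $\ell$ tile space. We use Eq.~\eqref{eq:cell} and $\psi_L\le\psi$ in each cell, and average $\x$ over its core. For a lower bound we use disjoint cells of side $L$, together with Eqs.~\eqref{eq:super}, \eqref{eq:cell} and the second inequality in Eq.~\eqref{eq:finite}. This yields, for every $\beta>0$,
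\begin{equation}
\frac{I[(1+C\epsilon)\beta]}{1+C\epsilon}\le\ln\Z(\beta)\le(1+C\epsilon)\,I[(1-C\epsilon)\beta].
\label{eq:sandwich}
\end{equation}

It remains to bound $I$. For $\kappa=3$, Eq.~\eqref{eq:growth} compares the reference gas with free fermions. Jensen's and Bessel's inequalities, applied to their orbitals in the cube, give
\[
\psi(\beta,\alpha)\le\sum_\sigma\int\frac{\dd^3k}{(2\pi)^3}\ln\left(1+e^{\alpha_\sigma-c\beta\E^{3/4}k^{1/2}}\right).
\]
At the physical $\beta$ we have $\beta\E\ge1$ and $\alpha_\sigma\le3\beta\E$. Using $\ln(1+e^{bX})\le b\ln(1+e^X)$ for $b\ge1$ and scaling the integrals,
\[
I(\beta/4)\le\frac{C\beta\E^4}{\omega^3(1-\xi^2)} .
\]
The upper half of Eq.~\eqref{eq:sandwich} extends this bound to $\ln\Z(\beta/3)$. The lower half, with $\kappa=2$, then extends it to $I(\beta/2)$ for the column. In both cases convexity and Eq.~\eqref{eq:sandwich} give $|\ln\Z(\beta)-I(\beta)|\le C\epsilon I(\beta/2)$.

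We can now state the results for the grand potential $\Phi=-T\ln\Z$. Let $P=T\psi$ be the pressure of the uniform gas at rest ($\kappa=3$), and $\Pi=T\psi$ the two-dimensional pressure of the column ($\kappa=2$). Neither depends on $\Omega$ or $\E$. Define
\begin{align}
\varphi&=4\pi\int_0^\infty\dd u\,\sqrt{2u}\;P(T,\mu_\uparrow-u,\mu_\downarrow-u),\\
\varphi_{\text{c}}&=2\pi\omega\int_0^\infty\dd u\;\Pi(T,\mu_\uparrow-u,\mu_\downarrow-u).
\end{align}
We have proved that there is an absolute constant $C$ such that, for all $T>0$, $\mu_\sigma$, $a$ and $|\xi|<1$, and any $\E$ obeying Eq.~\eqref{eq:scale},
\begin{align}
\left|\omega^3(1-\xi^2)\Phi+\varphi\right|&\le C\left(\frac\omega\E\right)^{1/2}\E^4,
\label{eq:main}\\
\left|\omega^3(1-\xi^2)\Phi+\varphi_{\text{c}}\right|&\le C(1-\xi^2)^{1/4}\left(\frac\omega\E\right)^{1/2}\E^4 .
\label{eq:pole}
\end{align}
The bounds are uniform in $T$ and so extend to $T=0$.

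Equation~\eqref{eq:main} is universality with respect to rotation. To connect it with measured quantities, consider the balanced gas at unitarity. Scale invariance gives $P=T^{5/2}f(\bar\mu)$ and $\varphi=T^4F(\bar\mu)$, where $\bar\mu=\mu/T$. The function $f$ is convex and positive, and vanishes as $\bar\mu\to-\infty$. It follows that
\[
F'(\bar\mu)=2\pi\sqrt2\int_0^\infty\dd u\,u^{-1/2}f(\bar\mu-u)
\]
is continuous and increases strictly from zero to infinity, even if the uniform gas has phase transitions. Since $-\Phi$ is convex in $T$ and $\mu$, Eq.~\eqref{eq:main} implies convergence of the first derivatives as $\omega/T\to0$. These give the mean atom number $N$, the entropy $S$ and the rotating-frame energy $E=\Phi+TS+\mu N$. In terms of the Fermi energy of the rotating ideal gas,
\[
E_{\text{F}}^\xi=T_{\text{F}}^\xi=[3N(1-\xi^2)]^{1/3}\omega ,
\]
the limits are
\begin{gather}
\frac{T}{T_{\text{F}}^\xi}=\frac1{(3F')^{1/3}},\qquad\frac{E}{NE_{\text{F}}^\xi}=\frac{9F}{(3F')^{4/3}},\nonumber\\
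\frac SN=\frac{4F}{F'}-\bar\mu .
\label{eq:universal}
\end{gather}
The first relation fixes $\bar\mu$ in terms of $T/T_{\text{F}}^\xi$. The energy and entropy curves are therefore independent of rotation at every reduced temperature. The only requirement is $N(1-\xi^2)\to\infty$, and $\xi$ may approach one along the way. At fixed $T/T_{\text{F}}^\xi$ the relative error in $\Phi$ is $O([N(1-\xi^2)]^{-1/6})$. The same curves were found to third order in the fugacity in Ref.~\cite{Mulkerin3} (where the factor $1-\xi^2$ in $E_{\text{F}}^\xi$ is printed with exponent $-1/3$).

The angular momentum follows in the same way, because $-\Phi$ is convex in $\Omega$. Difference quotients in Eq.~\eqref{eq:main}, with a step $(\omega/\E)^{1/4}(1-|\xi|)/2$ in $\xi$, give
\begin{equation}
\omega^4(1-\xi^2)^2\langle L_z\rangle=2\xi\varphi+O\big[(\omega/\E)^{1/4}\E^4\big].
\end{equation}
At fixed nonzero $\xi$ the leading term is the rigid-body value, in the superfluid as well as the normal phase.

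Equation~\eqref{eq:pole} covers the remaining regime, in which $\xi\to1$ while $\omega$ stays comparable to $T$ and $\mu_\sigma$. It shows that $\Phi$ diverges as $-\varphi_{\text{c}}/[\omega^3(1-\xi^2)]$. For the balanced unitary gas $\varphi_{\text{c}}/T^4$ depends only on $\mu/T$ and $\omega/T$, which proves the form proposed in Ref.~\cite{Lee} for this system. The residue is an integral over the equation of state in the magnetic field $2\omega$, as in the local-density description of the rapidly rotating ideal gas \cite{HoCiobanu}.

The residue does differ from the nonrotating value, so a condition such as $\omega\ll\E$ is necessary for universality. At small fugacity $-\Phi$ is proportional to the one-body partition function
\[
Q_1=\left[8\sinh\frac{\omega}{2T}\,\sinh\frac{\omega-\Omega}{2T}\,\sinh\frac{\omega+\Omega}{2T}\right]^{-1}.
\]
The values of $(1-\xi^2)Q_1$ at $\xi\to1$ and at $\xi=0$ are in the ratio $(2T/\omega)\tanh(\omega/2T)$, which tends to one only for $\omega\ll T$.

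In conclusion, we have shown that the rotational universality found in the third-order virial expansion is an exact property of the zero-range Fermi gas in the thermodynamic limit. It holds at all temperatures and, for the grand potential, at all scattering lengths and polarizations, uniformly up to the centrifugal limit. We have also established the pole at $\Omega=\omega$ and its residue without an expansion. The results concern thermal equilibrium and do not cover the metastable repulsive branch also studied in Ref.~\cite{Mulkerin3}, and we do not claim that the exponents in the error terms are optimal. Through Eq.~\eqref{eq:universal}, the equation of state already measured at rest determines the energy and entropy of a large rotating cloud with no further input.

\end{document}
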